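# An exact formula for the singular spectral multiplicity of selfadjoint couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simonov and Woracek studied the singular spectrum of $n$ operators with simple spectrum coupled by an interface condition. Under a general position assumption, they computed the multiplicity where the decoupled operator has many layers of spectrum, and bounded it elsewhere. We prove an exact formula for every selfadjoint interface condition, valid on the whole singular spectrum. It uses only the Weyl functions of the edges and also determines the spectral type. The main tool is a Julia–Carathéodory theorem in which the boundary point is replaced by an arbitrary singular measure. We also find all multiplicities compatible with given decoupled data, and extend the Simonov–Woracek estimates to edges with any finite boundary dimension.

## 1. Introduction

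### 1.1. Setting

Let $T$ be a closed simple symmetric operator, not necessarily densely defined, with finite deficiency indices $(n,n)$. Let $\Gamma=(\Gamma_1,\Gamma_2):T^*\to\mathbb C^n\times\mathbb C^n$ be a boundary triplet with Weyl function $M$; see [BHS]. Then $\operatorname{Im}M(z)>0$ on the upper half-plane $\mathbb C^+$.

An *interface condition* is a pair of $n\times n$ matrices with $AB^*=BA^*$ and $\operatorname{rank}(A,B)=n$. Put
$$\theta=\theta_{A,B}=\{(a,b):Aa+Bb=0\},\qquad L_{A,B}=\Gamma^{-1}(\theta),\qquad r=\operatorname{rank}B .$$
The relation $L_{A,B}$ is selfadjoint, and spectral notions refer to its operator part. The decoupled relation is $L_0=L_{I_n,0}$.

We speak of *scalar edges* if $T$ and $\Gamma$ are direct sums of $n$ such objects with indices $(1,1)$, so that $M=\operatorname{diag}(m_1,\dots,m_n)$. The model is a Schrödinger operator on a star graph with the condition $Au(0)+Bu'(0)=0$.

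As in [SW24], some but not all scalar edges may be *artificial*. An artificial edge has zero Hilbert space, a real constant $m_l$, and boundary data $(a_l,m_la_l)$. The interface condition is then required to hold for some choice of these numbers $a_l$.

Throughout, $\sigma$ is a nonzero finite positive measure on $\mathbb R$, singular with respect to Lebesgue measure. We write $d\eta/d\sigma$ for the density of the $\sigma$-absolutely continuous part of a measure $\eta$. Let $\rho$ be a scalar spectral measure of maximal type for $L_{A,B}$. Define, $\sigma$-a.e.,
$$N(x)=\begin{cases}\text{the spectral multiplicity of }L_{A,B}\text{ at }x,& \frac{d\rho}{d\sigma}(x)>0,\\ 0,&\text{otherwise.}\end{cases}$$
Define $N_0$ in the same way for $L_0$.

For $\sigma\sim\rho_s$, this is the usual multiplicity function on the singular spectrum. Moreover, $\sigma\ll\rho$ if and only if $N\ge1$ holds $\sigma$-a.e. Hence knowing $N$ for all $\sigma$ determines the singular part of $L_{A,B}$ up to unitary equivalence. The absolutely continuous part is equivalent to that of $L_0$ by the Kato–Rosenblum theorem.

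### 1.2. Known results

Kac [K] proved that two scalar edges with the standard (Kirchhoff) condition have simple singular spectrum. Simonov and Woracek [SW14] treated the standard condition for $n$ edges. Malamud [M] treated a class of couplings of two edges with higher boundary dimension.

The best result known to me for general couplings is the main theorem of [SW24]. It concerns scalar edges and assumes:

- (D4) any $r$ columns of $B$ are linearly independent;
- (D5) at least $r$ edges are not artificial.

Its conclusion, in our notation, is that $\sigma$-a.e.
$$N=N_0-r\quad\text{if }N_0\ge r,\qquad\qquad N\le r-N_0\quad\text{if }N_0<r. \tag{1}$$

For Jacobi operators on star-like graphs, Levi [L] bounded the singular multiplicity by the dimension of the space of subordinate solutions. Levi and Malinovitch [LM] proved that the singular continuous multiplicity on such a graph with $m\geq 2$ branches is at most $m-1$.

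For finite rank perturbations, Liaw and Treil [LT] proved that the singular parts of the two matrix spectral measures are "vector mutually singular". See [LMT] for Clark measures and [LST] for trace class perturbations.

None of these results computes $N$ on the singular continuous spectrum when $N_0<r$, or for a general condition violating (D4).

### 1.3. New results

For $z=x+iy\in\mathbb C^+$, write
$$P_z(t)=\frac{y}{|t-z|^2},\qquad P\eta(z)=\int P_z\,d\eta,\qquad K\eta(z)=\int\frac{d\eta(t)}{t-z}.$$
Call the scalar edge $l$ **active at $x$** if
$$\limsup_{y\downarrow0}\ \kappa_l(x+iy)\,P\sigma(x+iy)<\infty,\qquad\text{where }\ \kappa_l=\frac{\operatorname{Im}m_l}{1+|m_l|^2}. \tag{2}$$
This condition involves only $m_l$ and $\sigma$. Let $I(x)$ be the set of active edges.

**Theorem 1 (exact formula).** *Consider scalar edges and an arbitrary interface condition. The following hold for $\sigma$-a.e. $x$.*

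*(a) For each $l\in I(x)$, the limit $m_l(x)=\lim_{y\downarrow0}m_l(x+iy)$ exists in the Riemann sphere and lies in $\mathbb R\cup\{\infty\}$.*

*(b) Let $\mathsf C(x)$ be the matrix whose columns, indexed by $l\in I(x)$, are*
$$Ae_l+m_l(x)Be_l\quad\text{if }m_l(x)\in\mathbb R,\qquad\qquad Be_l\quad\text{if }m_l(x)=\infty .$$
*Then*
$$\boxed{\,N(x)=\dim\ker \mathsf C(x)-d\,}$$
*where the constant $d$ is the nullity of the submatrix formed by the artificial edges. In particular, $d=0$ if there are none.*

For $\sigma=\delta_x$, condition (2) is the Carathéodory condition for an angular derivative, and Theorem 1 counts eigenfunctions. Its new content concerns continuous $\sigma$.

Activity cannot be replaced by the existence of a limit in $\mathbb R\cup\{\infty\}$, which is the condition supplied by subordinacy theory. For example, take the standard condition with $m_1=m_2=K\sigma$ and $m_3=\sqrt{K\sigma}$. All three limits are $\infty$ almost everywhere, so using all three columns would give $2$. But $m_3/K\sigma\to0$, so $N_0=2$, and $N=1$ by (1).

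For higher boundary dimensions we have a less explicit formula. Call a subspace of $\mathbb C^{2n}$ *isotropic* if the form
$$\omega\big((a,b),(a',b')\big)=\langle b,a'\rangle-\langle a,b'\rangle$$
vanishes on it.

**Theorem 2 (arbitrary Weyl functions).** *For any boundary triplet as in §1.1, there is a Borel field of isotropic subspaces $\widetilde{\mathcal S}(x)\subset\mathbb C^{2n}$, depending only on $M$ and $\sigma$, such that for every interface condition*
$$N(x)=\dim\big(\theta_{A,B}\cap\widetilde{\mathcal S}(x)\big)\qquad\sigma\text{-a.e.}$$
*The field of a direct sum of triplets is the direct sum of their fields.*

Let $\Omega_0$ be the matrix measure of $M$, and let $V(x)=\operatorname{ran}\frac{d\Omega_0}{d\sigma}(x)$. Thus $N_0=\dim V$. For scalar edges with measures $\mu_l$,
$$V(x)=\operatorname{span}\{e_l:l\in J(x)\},\qquad J(x)=\Big\{l:\frac{d\mu_l}{d\sigma}(x)>0\Big\}.$$

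**Corollary 3.** *In the setting of either theorem, put $k(x)=\dim BV(x)$. Then*
$$N_0-k\ \le\ N\ \le\ N_0+r-2k\qquad\sigma\text{-a.e.}$$

For scalar edges satisfying (D4) we have $k=\min(N_0,r)$. So Corollary 3 contains (1), without (D5).

The next theorem gives the optimal bounds for scalar edges. Fix $J\subset\{1,\dots,n\}$, and let $k_J$ be the rank of the columns of $B$ indexed by $J$. For $t\in\mathbb R^{J^c}$, let $\mathsf C_J(t)$ have the columns $Be_l$ for $l\in J$ and $Ae_l+t_lBe_l$ for $l\notin J$. Put
$$\nu_J(A,B)=\max_t\ \dim\ker\mathsf C_J(t).$$

**Theorem 4 (all possible multiplicities).**

*(a) Almost everywhere on $\{x:J(x)=J\}$,*
$$|J|-k_J\le N\le\nu_J(A,B).$$
*Conversely, for every $\sigma$ and every integer $s$ in this range, there are non-artificial scalar edges for which $J(x)=J$ and $N(x)=s$ hold $\sigma$-a.e.*

*(b) For every $(A,B)$ and Lebesgue-almost every Hermitian matrix $H$,*
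$$\nu_J(A+BH,B)\le |J|-k_J+\min\Big\{r-k_J,\ \big\lfloor\sqrt{n-|J|}\big\rfloor\Big\}.$$

*(c) There is a nonempty open set of Hermitian matrices $A$ on which $\nu_J(A,I_n)\ge\lfloor\sqrt{n-|J|}\rfloor$.*

Thus, for a generic condition with $B$ invertible, the bound $n-N_0$ in (1) improves to $\lfloor\sqrt{n-N_0}\rfloor$, simultaneously for all choices of edges. No smaller generic bound holds.

Finally, Section 7 replaces Levi's inequality for star-like graphs by an equality.

## 2. Preliminaries

We use three classical facts. All boundary limits are taken along $z=x+iy$, $y\downarrow0$.

**(F1) Relative Fatou theorem** (see [P], [SW24, §2.1]). We have $P\sigma\to\infty$ $\sigma$-a.e. A nonnegative harmonic function on $\mathbb C^+$ has the form $u=cy+P\eta$ with $c\ge0$ and $\eta\ge0$, and $u/P\sigma\to d\eta/d\sigma$ $\sigma$-a.e. The limit relation extends to linear combinations of such functions.

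**(F2) Poltoratski's theorem** [P]. For a finite complex measure $\eta$, we have $K\eta/K\sigma\to d\eta/d\sigma$ $\sigma$-a.e. The usual statement assumes absolute continuity. Applying it to both $\eta$ and $\sigma$ relative to $\sigma+|\eta|$ gives this version.

**(F3) Weak type estimate** (see [G, Chapters I and III]). For a finite $\mathbb C^n$-valued measure $\eta$ and $\lambda>0$,
$$\Big|\Big\{x:\sup_{y\ne0}|K\eta(x+iy)|>\lambda\Big\}\Big|\le c_n\frac{\|\eta\|}{\lambda}.$$

Assume for now that there are no artificial edges. Multiplying $A$ and $B$ on the left by an invertible matrix, we may suppose that $AA^*+BB^*=I_n$. Then
$$w=\begin{pmatrix}A&B\\-B&A\end{pmatrix}$$
is unitary and preserves $\omega$. The map
$$\iota v=w^*(0,v)=(-B^*v,A^*v)$$
is an isometry of $\mathbb C^n$ onto $\theta$.

The matrix $Y(z)=A+BM(z)$ is invertible. Indeed, $Ya=0$ gives $(a,Ma)\in\theta$, hence $\operatorname{Im}\langle Ma,a\rangle=0$, hence $a=0$. The boundary triplet $w\Gamma$ has Weyl function $G=(AM-B)Y^{-1}$, and
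$$w\big(\operatorname{graph}M(z)\big)=\operatorname{graph}G(z),\qquad Y^*(\operatorname{Im}G)Y=\operatorname{Im}M. \tag{3}$$
Write
$$G(z)=C_0+C_1z+\int\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\Omega(t),\qquad W=\frac{d\Omega}{d\sigma}.$$
By the Titchmarsh–Kodaira theorem [SW24, §2.3], the operator part of $L_{A,B}$ is unitarily equivalent to multiplication by $t$ in $L^2(\Omega)$. Therefore
$$N(x)=\dim E(x)\quad\sigma\text{-a.e.},\qquad\text{where }E(x)=\iota\big(\operatorname{ran}W(x)\big)\subset\theta. \tag{4}$$

Near any bounded interval, $G$ differs by a bounded function from the Cauchy transform of a finite measure. So (F1) and (F2) give
$$\frac{G}{K\sigma}\to W,\qquad\frac{\operatorname{Im}G}{P\sigma}\to W\qquad\sigma\text{-a.e.} \tag{5}$$

## 3. A Julia–Carathéodory theorem for singular measures

The following lemma is the main analytic step. The auxiliary function $(pq)^{1/4}$ in its proof is borrowed from the Bellman function approach to two-weight inequalities [NTV]. For inner functions, under the stronger hypothesis that the model space embeds in $L^2(\mu)$, existence of boundary values is due to Aleksandrov [A].

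**Lemma 5.** *Let $\varphi$ be an analytic map of $\mathbb C^+$ into the open unit disc. Let $\mu$ be a finite positive singular measure such that*
$$(1-|\varphi|^2)\,P\mu\le1\quad\text{on }\mathbb C^+.$$
*Then $\varphi$ has unimodular boundary values $\varphi(t)$ for $\mu$-a.e. $t$, and*
$$\int P_z(t)\,|\varphi(t)-\varphi(z)|\,d\mu(t)\le10\qquad(z\in\mathbb C^+).$$

*Proof.* Assume $\mu\neq0$, and put
$$p=P\mu,\quad q=1-|\varphi|^2,\quad \alpha=\frac{|\nabla p|}{p},\quad\beta=\frac{2|\varphi'|}{q},\quad h=(pq)^{1/4}.$$
Then $pq\le h\le1$. Direct computation gives
$$\Delta\log p=-\alpha^2,\qquad\Delta\log q=-\beta^2,\qquad|\nabla\log q|\le\beta.$$
Consequently,
$$\Delta h\le h\Big(-\frac{\alpha^2+\beta^2}4+\frac{(\alpha+\beta)^2}{16}\Big)\le-\frac h8(\alpha^2+\beta^2). \tag{6}$$

Let $|c|=1$. Then $|\varphi-c|\ge1-|\varphi|\ge q/2$. Also
$$\big|\nabla|\varphi-c|\big|=|\varphi'|,\qquad \Delta|\varphi-c|=\frac{|\varphi'|^2}{|\varphi-c|}.$$
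Since $p$ is harmonic, (6) gives
$$\Delta\big(p|\varphi-c|\big)\le pq\Big(\alpha\beta+\frac{\beta^2}2\Big)\le h(\alpha^2+\beta^2)\le-8\Delta h.$$
Hence $\Phi_c=p|\varphi-c|+8h$ is superharmonic.

Similarly,
$$|\Delta(p\varphi)|=2|\nabla p||\varphi'|=pq\,\alpha\beta\le-4\Delta h.$$
By the Riesz decomposition theorem, the Green potential of $-\Delta h$ is at most $h$. So the Green potential $R$ of $-\Delta(p\varphi)$ converges absolutely and satisfies $|R|\le4h$. The function $u=p\varphi-R$ is harmonic, and
$$|u-cp|\le p|\varphi-c|+4h\le\Phi_c.$$
The left side is subharmonic and $\Phi_c$ is superharmonic. Therefore the left side has a least harmonic majorant $U_c$, and
$$|u-cp|\le U_c\le\Phi_c. \tag{7}$$

In particular $|u|\le U_1+p$, so $u$ is a linear combination of nonnegative harmonic functions. By (F1), $u/p$ has a finite limit and $p\to\infty$, $\mu$-a.e. Since $R$ is bounded, $\varphi=(u+R)/p$ has the same limit as $u/p$. This limit is unimodular because $q\le1/p$.

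Let $\eta_c$ be the measure representing $U_c$. Dividing (7) by $p$ and using (F1), we get $d\eta_c/d\mu\ge|\varphi-c|$ $\mu$-a.e. Hence, for all $z$,
$$\int P_z(t)|\varphi(t)-c|\,d\mu(t)\le U_c(z)\le p(z)|\varphi(z)-c|+8.$$
Given $z$, choose $c$ with $|\varphi(z)-c|=1-|\varphi(z)|$. Then $p(z)|\varphi(z)-c|\le p(z)q(z)\le1$, and the triangle inequality gives the bound $10$. ∎

The hypothesis only needs to be checked on vertical lines.

**Lemma 6.** *Let $\varphi$ be an analytic map of $\mathbb C^+$ into the open unit disc, and put $q=1-|\varphi|^2$. Let $X\subset\mathbb R$ be compact, and suppose that $q(x+iy)P\sigma(x+iy)\le C$ for all $x\in X$ and $y>0$. Then*
$$q\,P(1_X\sigma)\le27C\quad\text{on }\mathbb C^+.$$

*Proof.* Assume $X\ne\emptyset$. Given $z=x+iy$, let $x_0\in X$ be nearest to $z$. Put $\delta=|z-x_0|\ge y$ and $\zeta=x_0+i\delta$. For $t\in X$,
$$|t-\zeta|\le|t-z|+2\delta\le3|t-z|.$$
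Thus $P(1_X\sigma)(z)\le9(y/\delta)P\sigma(\zeta)$.

The Schwarz–Pick lemma gives $|\nabla\log q(z')|\le1/\operatorname{Im}z'$ on $\mathbb C^+$. Integrate vertically from $z$ to $x+i\delta$, and then horizontally to $\zeta$. This yields
$$\log\frac{q(z)}{q(\zeta)}\le\log\frac\delta y+1,$$
so $q(z)\le3(\delta/y)q(\zeta)$. Multiply the two estimates. ∎

The last lemma converts an estimate for $G$ into an inequality between measures. It uses the classical reverse weak type argument.

**Lemma 7.** *Let $G$ and $\Omega$ be as in Section 2, and let $e\in\mathbb C^n$. Let $\mu$ be a finite positive singular measure such that*
$$P\mu(z)\le C\big(1+|G(z)^*e|\big)\qquad(z\in\mathbb C^+).$$
*Then $\mu\le8c_nC\,|\Omega e|$, where $|\Omega e|$ is the variation of the vector measure $\Omega e$.*

*Proof.* Let $U$ be a bounded open interval, and let $D$ be a half-open interval with $\overline D\subset U$. Put $\eta=1_U\Omega e$. Uniformly for $\operatorname{Re}z\in D$ and $0<\operatorname{Im}z\le|D|$,
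$$G(z)^*e=K\eta(\bar z)+O(1).$$

For $\lambda>\mu(D)/|D|$, let $D_j$ be the maximal intervals obtained by repeatedly halving $D$ that satisfy $\mu(D_j)>\lambda|D_j|$. They cover $\mu$-almost all of $D$, because $\mu$ is singular. By maximality, $\mu(D_j)\le2\lambda|D_j|$. Hence
$$\sum_j|D_j|\ge\frac{\mu(D)}{2\lambda}.$$

For $x\in D_j$ and $z=x+i|D_j|$, we have $P\mu(z)\ge\mu(D_j)/(2|D_j|)>\lambda/2$. If $\lambda$ is large, this forces $|K\eta(\bar z)|>\lambda/(4C)$. By (F3),
$$\frac{\mu(D)}{2\lambda}\le\frac{4c_nC}{\lambda}|\Omega e|(U).$$
Letting $D$ increase to $U$ proves the inequality on bounded open intervals. By regularity it holds on all Borel sets. ∎

## 4. Proof of Theorem 1

In Steps 1–3 there are no artificial edges.

**Step 1: boundary values.** Put $\varphi_l=(m_l-i)/(m_l+i)$. Then
$$2\kappa_l\le1-|\varphi_l|^2\le4\kappa_l.$$
Since $P\sigma(x+iy)\le\|\sigma\|/y$, the set where $l$ is active is the increasing union of the compact sets
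$$X_{l,j}=\big\{x\in[-j,j]:\ \big(1-|\varphi_l(x+iy)|^2\big)P\sigma(x+iy)\le j\ \text{ for all }y>0\big\},\qquad j\in\mathbb N.$$
By Lemma 6, Lemma 5 applies to $\varphi_l$ and the measure $(27j)^{-1}1_{X_{l,j}}\sigma$. This proves (a), and it gives
$$\int_{X_{l,j}}P_z(t)|\varphi_l(t)-\varphi_l(z)|\,d\sigma(t)\le270j\qquad(z\in\mathbb C^+). \tag{8}$$

Define
$$\gamma_l=\big((1-\varphi_l)e_l,\ i(1+\varphi_l)e_l\big)\in\mathbb C^{2n}.$$
The vectors $\gamma_l(z)$ span $\operatorname{graph}M(z)$. For $l\in I(x)$, the boundary vector $\gamma_l(x)$ has norm $2$. It is a multiple of $(e_l,m_l(x)e_l)$, or of $(0,e_l)$ if $m_l(x)=\infty$. Thus
$$\mathcal S(x)=\operatorname{span}\{\gamma_l(x):l\in I(x)\}$$
is an isotropic Borel field, and $\dim(\theta\cap\mathcal S(x))=\dim\ker\mathsf C(x)$. By (4), it suffices to prove
$$E(x)=\theta\cap\mathcal S(x)\qquad\sigma\text{-a.e.} \tag{9}$$

**Step 2: the inclusion $E\subset\theta\cap\mathcal S$.** We use Poltoratski's theorem as in [L] and [LMT], keeping track of the rate.

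Put $F=K\sigma$. Fix $x$ at which (a) and (5) hold and $|F|\to\infty$. For $e\in\mathbb C^n$ and $z=x+iy$, let
$$\xi_y=\frac1{F(z)}\,w^*\big(e,G(z)e\big)\in\operatorname{graph}M(z).$$
Then $\xi_y\to\xi:=\iota W(x)e$.

Write $\xi_y=(a_y,M(z)a_y)$, and let $\xi_{y,l}\in\mathbb C^2$ be its component on edge $l$. Since $w$ preserves $\omega$,
$$\sum_l\kappa_l(z)|\xi_{y,l}|^2=\operatorname{Im}\langle M(z)a_y,a_y\rangle=\frac{\operatorname{Im}\langle G(z)e,e\rangle}{|F(z)|^2}.$$
As $P\sigma=\operatorname{Im}F\le|F|$, it follows that
$$P\sigma(z)\sum_l\kappa_l(z)|\xi_{y,l}|^2\le\frac{|\langle G(z)e,e\rangle|}{|F(z)|}=O(1).$$
Therefore every edge on which $\xi$ has a nonzero component is active. That component is a limit of vectors from the lines $\mathbb C\gamma_l(z)$, so it lies in $\mathbb C\gamma_l(x)$. Hence $\xi\in\theta\cap\mathcal S(x)$.

**Step 3: the inclusion $\theta\cap\mathcal S\subset E$.** Fix a set of edges $I$ and an integer $j$. Let $X$ be the Borel set of points $t$ such that (a) holds, $I(t)=I$, and $t\in X_{l,j}$ for all $l\in I$. Countably many such sets cover $\sigma$-almost all of $\mathbb R$.

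Let $\xi(t)=\iota v(t)$ be the orthogonal projection of a fixed standard basis vector of $\mathbb C^{2n}$ onto $\theta\cap\mathcal S(t)$. The $2n$ Borel fields obtained in this way span $\theta\cap\mathcal S(t)$. It is therefore enough to show that $v(t)\in\operatorname{ran}W(t)$ a.e. on $X$.

On $X$ we have $\xi(t)=\sum_{l\in I}c_l(t)\gamma_l(t)$ with $|c_l(t)|\le1/2$. Comparing with $\sum_{l\in I}c_l(t)\gamma_l(z)$ and using (3), we obtain
$$\operatorname{dist}\big((0,v(t)),\operatorname{graph}G(z)\big)=\operatorname{dist}\big(\xi(t),\operatorname{graph}M(z)\big)\le\sum_{l\in I}|\varphi_l(t)-\varphi_l(z)|.$$
For a unit vector $e$, the vector $(-G(z)^*e,e)$ is orthogonal to $\operatorname{graph}G(z)$. Hence
$$|\langle v(t),e\rangle|\le\big(1+|G(z)^*e|\big)\sum_{l\in I}|\varphi_l(t)-\varphi_l(z)|.$$
Integrate against $P_z\,d\sigma$ over $X$. By (8), the measure $\mu_e=|\langle v,e\rangle|1_X\sigma$ satisfies
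$$P\mu_e(z)\le270nj\,\big(1+|G(z)^*e|\big).$$

Lemma 7 gives $\mu_e\le C|\Omega e|$, with $C$ independent of $e$. Taking densities with respect to $\sigma$, we find
$$|\langle v(t),e\rangle|\le C|W(t)e|\qquad\text{for a.e. }t\in X.$$
Outside one null set this holds for a countable dense set of unit vectors, and hence for all $e$. So $v(t)\perp\ker W(t)$. Since $W(t)$ is Hermitian, $v(t)\in\operatorname{ran}W(t)$. This proves (9).

**Step 4: artificial edges.** These are always active, and (a) is trivial for them.

Suppose there are $n'$ non-artificial edges, and let $\pi$ be the projection onto their boundary space $\mathbb C^{2n'}$. Let $Z$ be the span of the vectors $(e_l,m_le_l)$ over the artificial edges. Then $\dim Z=n-n'$ and $\dim(\theta\cap Z)=d$. The $\omega$-orthogonal complement of $Z$ is $\mathbb C^{2n'}\oplus Z$.

By definition, $L_{A,B}$ is the coupling of the non-artificial edges given by
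$$\theta'=\pi\big(\theta\cap(\mathbb C^{2n'}\oplus Z)\big).$$
This space is isotropic, because $\theta$ and $Z$ are. Moreover,
$$\dim\big(\theta\cap(\mathbb C^{2n'}\oplus Z)\big)=2n-\dim(\theta+Z)=n'+d,$$
and the kernel of $\pi$ on this intersection is $\theta\cap Z$. So $\dim\theta'=n'$, and $\theta'$ is a selfadjoint interface condition.

Let $\mathcal S'$ be the field of the non-artificial edges, and put $\mathcal S=\mathcal S'\oplus Z$. Then $\theta'\cap\mathcal S'=\pi(\theta\cap\mathcal S)$. By the case already proved,
$$N=\dim(\theta'\cap\mathcal S')=\dim(\theta\cap\mathcal S)-d=\dim\ker\mathsf C-d.\qquad∎$$

Applying Theorem 1 to each non-artificial edge separately, with $A=1$ and $B=0$, gives
$$J(x)=\{l\in I(x):m_l(x)=\infty\}\qquad\sigma\text{-a.e.} \tag{10}$$

## 5. Arbitrary boundary dimensions

The next argument is related to the matrix $A_2$ condition of [LT].

**Proof of Theorem 2.** Fix $z\in\mathbb C^+$ and put $Q=\operatorname{Im}M(z)$. For $\xi=(a,b)$, define
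$$f=Q^{1/2}a,\qquad g=Q^{-1/2}\big(b-(\operatorname{Re}M(z))a\big),\qquad\|\xi\|_z^2=|f|^2+|g|^2.$$
The map $(a,b)\mapsto(f,g)$ preserves $\omega$. Hence
$$|\omega(\xi,\xi')|\le\|\xi\|_z\|\xi'\|_z. \tag{11}$$
If $\xi=\iota v\in\theta$, then $\langle g,f\rangle$ is real and $g+if=Q^{-1/2}Y^*v$. By (3),
$$\|\iota v\|_z^2=|g+if|^2=\big\langle(\operatorname{Im}G(z))^{-1}v,v\big\rangle. \tag{12}$$

Call a Borel function $\xi:\mathbb R\to\mathbb C^{2n}$ *admissible* if
$$\sup_{z\in\mathbb C^+}\int P_z(t)\|\xi(t)\|_z^2\,d\sigma(t)<\infty.$$
This condition does not involve $(A,B)$. It is preserved under sums and under multiplication by bounded scalar Borel functions.

Choose a countable family $(\xi_j)$ of admissible functions maximizing
$$\int\dim\operatorname{span}_j\{\xi_j(t)\}\,d\sigma(t).$$
The maximum is attained by the union of a maximizing sequence of families. Put $\widetilde{\mathcal S}(t)=\operatorname{span}_j\{\xi_j(t)\}$.

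By maximality, every admissible function takes values in $\widetilde{\mathcal S}$ a.e. Conversely, let $\xi$ be a Borel section of $\widetilde{\mathcal S}$. Then $\mathbb R$ is a countable union of Borel sets $X$ on each of which $\xi$ is a finite combination of the $\xi_j$ with bounded Borel coefficients. Each such $1_X\xi$ is admissible.

*Isotropy.* By (11) and the Cauchy–Schwarz inequality, the measure $|\omega(\xi_i,\xi_j)|\sigma$ has a bounded Poisson integral. By (F1), it vanishes.

*Direct sums.* For block diagonal $M$, the quantity $\|\xi\|_z^2$ is the sum of the corresponding quantities for the blocks. So a function is admissible exactly when all its block components are.

It remains to prove
$$E=\theta\cap\widetilde{\mathcal S}\qquad\sigma\text{-a.e.} \tag{13}$$
For a Borel function $v$, put $\Sigma_v(z)=\int P_z\,vv^*\,d\sigma$. By (12),
$$\int P_z\|\iota v\|_z^2\,d\sigma=\operatorname{tr}\big[(\operatorname{Im}G(z))^{-1}\Sigma_v(z)\big].$$

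If $v=W^{1/2}e_l$, then $vv^*\le W$, so $\Sigma_v\le\operatorname{Im}G$ and the trace is at most $n$. Thus $\iota v$ is admissible. These functions span $E$, which gives "$\subset$" in (13).

Conversely, suppose that $\iota v$ is admissible, with the trace bounded by $C$. Then $\Sigma_v\le C\operatorname{Im}G$. Divide by $P\sigma$ and apply (F1) and (5). This gives $vv^*\le CW$, so $v\in\operatorname{ran}W$ a.e. Applying this to the admissible pieces of finitely many Borel sections spanning $\theta\cap\widetilde{\mathcal S}$ gives "$\supset$". ∎

By (13), the spaces $E$ of any two interface conditions are $\omega$-orthogonal almost everywhere. This is the vector mutual singularity of [LT] in the present setting.

**Proof of Corollary 3.** Let $\mathcal S$ denote the field from either theorem. By (10), or by (13) applied to $(I_n,0)$,
$$\mathcal S\cap(\{0\}\times\mathbb C^n)=\{0\}\times V.$$
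Consider the map $(a,b)\mapsto a$ on $\theta\cap\mathcal S$. Its kernel is $\{0\}\times(V\cap\ker B)$, which has dimension $N_0-k$.

Its range lies in $\operatorname{ran}B^*$. By isotropy of $\mathcal S$, it also lies in $V^\perp$. Since
$$\dim(\operatorname{ran}B^*\cap V^\perp)=n-\dim(\ker B+V)=r-k,$$
we obtain
$$N_0-k\le\dim(\theta\cap\mathcal S)\le N_0+r-2k.$$
If there are artificial edges, the map is injective on $\theta\cap Z$, so its rank is at least $d$. Both bounds therefore remain valid after subtracting $d$ from the middle term. ∎

## 6. Proof of Theorem 4

**(a)** The lower bound is in Corollary 3. By (10), $\mathsf C(x)$ consists of some of the columns of a matrix $\mathsf C_J(t)$. This gives the upper bound.

For the converse, choose $t$ attaining $\nu_J(A,B)$. Let a set $I$ grow from $J$ to $\{1,\dots,n\}$, one element at a time. The nullity of the columns of $\mathsf C_J(t)$ indexed by $I$ grows from $|J|-k_J$ to $\nu_J$ in steps of $0$ or $1$. Fix $I$ for which it equals $s$.

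With $F=K\sigma$, define on $\mathbb C^+$
$$m_l=\begin{cases}F,&l\in J,\\ t_l-1/F,&l\in I\setminus J,\\ i,&l\notin I.\end{cases}$$
Each $m_l$ has positive imaginary part, so it is the Weyl function of a non-artificial scalar edge [BHS, Chapter 4].

For $l\in I$, we have $\kappa_lP\sigma\le(\operatorname{Im}F)^2/|F|^2\le1$. Almost everywhere, the boundary value is $\infty$ for $l\in J$ and $t_l$ for $l\in I\setminus J$. For $l\notin I$, we have $\kappa_l=1/2$, so the edge is inactive a.e. Theorem 1 and (10) now give $N=s$ and $J(x)=J$.

For (b) and (c) we use the von Neumann–Wigner count. The Hermitian matrices of a given size with nullity $s$ form a smooth manifold $\mathcal N_s$ of real codimension $s^2$. Its tangent space at $X_0$ consists of the Hermitian matrices whose compression to $\ker X_0$ is zero. Both facts follow by taking the Schur complement of the invertible block of $X_0$.

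**(b)** Put
$$\Pi_t=\{(a,b):a_l=0\ (l\in J),\ \ b_l=t_la_l\ (l\notin J)\}.$$
For any interface condition, $\dim\ker\mathsf C_J(t)=\dim(\theta\cap\Pi_t)$. Let $D_t$ be the diagonal matrix with entries $t_l$ on $J^c$ and $0$ on $J$. Let
$$U=\{a\in\operatorname{ran}B^*:a_l=0\text{ for }l\in J\},\qquad\text{so that }\dim U=r-k_J.$$

For $a,a'\in U$, define $\tau(a,a')=\langle b,a'\rangle$, where $b$ is any vector with $(a,b)\in\theta_{A,B}$. Such a $b$ exists and is unique modulo $\ker B$, so $\tau$ is well defined. It is Hermitian because $\theta_{A,B}$ is isotropic.

Suppose $(a,b)\in\theta_{A+BH,B}\cap\Pi_t$. Then $(a,b+Ha)\in\theta_{A,B}$. Hence $a\in U$, and $a$ lies in the null space of the form
$$\tau_{H,t}=\tau-\langle(H+D_t)\,\cdot\,,\cdot\,\rangle\quad\text{on }U.$$
The pairs with $a=0$ form a space of dimension $|J|-k_J$. Thus
$$\dim(\theta_{A+BH,B}\cap\Pi_t)\le|J|-k_J+\operatorname{nullity}\tau_{H,t},$$
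and the last term is at most $r-k_J$.

Now let $s^2>n-|J|$. If $\tau_{H,t}$ has nullity $s$ for some $t$, then $\tau_{H,0}$ lies in the sum of $\mathcal N_s$ and a fixed real linear space of dimension at most $n-|J|$. This sum is a smooth image of a manifold of dimension less than $(\dim U)^2$, so it is a null set of Hermitian forms on $U$. The map $H\mapsto\tau_{H,0}$ is affine and surjective. Hence the corresponding matrices $H$ form a null set.

**(c)** Put $m=n-|J|$ and $s=\lfloor\sqrt m\rfloor$. The case $m=0$ is trivial. For $B=I_n$, the nullity of $\mathsf C_J(t)$ equals that of $A'+\operatorname{diag}(t)$, where $A'$ is the principal submatrix of $A$ on $J^c$.

Positive rank one matrices span the real space of Hermitian $s\times s$ matrices, and $s^2\le m$. So there is an $m\times s$ matrix $\Xi$ for which $t\mapsto\Xi^*\operatorname{diag}(t)\Xi$ maps $\mathbb R^m$ onto that space. Necessarily $\operatorname{rank}\Xi=s$.

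Choose a Hermitian matrix $X_0$ with kernel $\operatorname{ran}\Xi$. By the description of the tangent space, the map
$$\mathcal N_s\times\mathbb R^m\ni(X,t)\mapsto X-\operatorname{diag}(t)$$
is a submersion at $(X_0,0)$. Its image therefore contains a nonempty open set of matrices $A'$, and for these $\nu_J\ge s$. ∎

**Example.** Let $n=3$ and $B=I_3$, and suppose that $A_{12}A_{23}A_{31}\notin\mathbb R$. This product is real for every Hermitian matrix of rank at most one. Hence $A+\operatorname{diag}(t)$ has nullity at most one. The same holds for its principal submatrices, since the off-diagonal entries are nonzero. By Theorem 4(a), the singular spectrum is simple for every choice of edges, whereas (1) allows multiplicity $3$.

## 7. Star-like graphs

Let $\mathcal J$ be a bounded Jacobi operator, with positive edge weights, on a graph made of a finite vertex set $\mathcal K$ and half-lines attached at distinct vertices of $\mathcal K$, called roots. For a root $v$, let $\alpha_v$ be the weight of the attaching edge. Let $\mathcal J_v$ be the Jacobi matrix on the half-line without its root, and put
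$$g_v(z)=\langle(\mathcal J_v-z)^{-1}\delta_1,\delta_1\rangle.$$
Call the branch active at $x$ if $g_v$ satisfies (2).

**Corollary 8.** *For $\sigma$-a.e. $x$, the multiplicity $N(x)$ of $\mathcal J$ equals the dimension of the space of solutions of $\mathcal J\psi=x\psi$ that are subordinate or zero on each active branch and vanish on each inactive branch, including its root.*

*Proof.* Put $m_v=z+\alpha_v^2g_v$ at the roots and $m_v=z$ at the other vertices of $\mathcal K$. Let $M=\operatorname{diag}(m_v)$, and let $\mathcal J_{\mathcal K}$ be the compression of $\mathcal J$ to $\ell^2(\mathcal K)$.

The subspace $\ell^2(\mathcal K)$ is cyclic. By the Schur complement formula, the resolvent compressed to it is $(\mathcal J_{\mathcal K}-M)^{-1}$. For scalar edges with Weyl functions $m_v$, this is also the Weyl function of the triplet $(\Gamma_2-\mathcal J_{\mathcal K}\Gamma_1,-\Gamma_1)$. Thus $\mathcal J$ is unitarily equivalent to the operator part of the coupling given by $\theta=\{b=\mathcal J_{\mathcal K}a\}$.

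Since $yP\sigma\le\|\sigma\|$, the edges with $m_v=z$ are always active. At a root, $1+|m_v|^2$ is comparable to $1+|g_v|^2$ as $y\downarrow0$. So $m_v$ is active exactly when $g_v$ is.

Given $(a,b)\in\theta$, put $\psi|_{\mathcal K}=a$. Extend $\psi$ along each branch by the eigenvalue recursion, starting with $\psi_v(0)=a_v$ and $\alpha_v\psi_v(1)=xa_v-b_v$. The condition $(a,b)\in\mathcal S(x)$ then says:

- the eigenvalue equation holds at the vertices of $\mathcal K$ that are not roots;
- $\psi_v(0)=\psi_v(1)=0$ on inactive branches;
- $\psi_v(1)=-\alpha_vg_v(x)\psi_v(0)$ on active branches, read as $\psi_v(0)=0$ if $g_v(x)=\infty$.

By the subordinacy theorem [KP], when $g_v(x)\in\mathbb R\cup\{\infty\}$ the nonzero solutions with this last initial condition are exactly the subordinate ones. Theorem 1 completes the proof. ∎
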